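\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\off}[1]{\langle #1\rangle}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{The Leading Constant in Hypercube Minor-Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hogan, Michel, Scott, Tamitegama, Tan and Tsarev, completing work of Benjamini, Kalifa and Tzalik, showed that the largest $m$ for which the hypercube $Q_d$ is $m$-minor-universal has order $2^d/d$. We prove that, for large $d$, it lies between $3.57\cdot 2^d/d$ and $5.14\cdot 2^d/d$. For subdivisions we find the exact constant: $Q_d$ contains a subdivision of every graph with at most $(2-o(1))2^d/d$ edges and all degrees between $1$ and $d-\sqrt d$, and the constant $2$ is best possible.
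\end{abstract}

\section{Introduction}

One way to measure the richness of a graph is to ask how large a class of graphs it contains. Here we consider containment as a \emph{minor}, that is, as a contraction of a subgraph. A graph is \emph{$m$-minor-universal} if its minors include all graphs that have at most $m$ edges and no isolated vertices. We write $m(G)$ for the largest integer $m$ such that $G$ has this property.

This parameter was first studied for expanders. Kleinberg and Rubinfeld \cite{KR} showed that bounded-degree expanders on $n$ vertices satisfy $m(G)\ge n/(\log n)^{O(1)}$. The correct order $n/\log n$ was found by Krivelevich and Nenadov (see \cite{Kr}) and by Chuzhoy and Nimavat \cite{CN}. Krivelevich and Nenadov \cite{KN} have since treated small-set expanders, and bounded $m(G)$ from above in terms of the order and average degree of $G$. These general results do not determine the order of $m(G)$ for hypercubes.

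The subject of this paper is the hypercube $Q_d$, the graph on $\{0,1\}^d$ in which strings are joined if they differ in exactly one place. Benjamini, Kalifa and Tzalik \cite{BKT} proved the lower bound in the following theorem, and Hogan, Michel, Scott, Tamitegama, Tan and Tsarev \cite{HMSTTT} proved the upper bound.

\begin{theorem}[\cite{BKT,HMSTTT}]
There are constants $c,C>0$ such that $c\cdot 2^d/d\le m(Q_d)\le C\cdot 2^d/d$ for all large $d$.
\end{theorem}

As written, the proofs in \cite{HMSTTT} need $c\le 1/64$ and $C\ge 67.5$, and we know of no later improvement. We bring the two constants within a factor of $1.44$ of each other. Theorems~\ref{thm:minorlower} and~\ref{thm:minorupper} show that, for all large $d$,
\[
3.57\cdot\frac{2^d}{d}\ \le\ m(Q_d)\ \le\ 5.14\cdot\frac{2^d}{d}.
\]
Whether $m(Q_d)\cdot d/2^d$ converges remains open. For subdivisions, however, we obtain an asymptotically exact answer (Theorems~\ref{thm:sublower} and~\ref{thm:subupper}). For every $\varepsilon>0$ and large $d$, the cube contains a subdivision of each graph with at most $(2-\varepsilon)2^d/d$ edges and all degrees between $1$ and $d-\sqrt d$, whereas some bounded-degree graph with at most $(2+\varepsilon)2^d/d$ edges has no subdivision in $Q_d$. Degrees above $d$ are clearly impossible, so the degree bound is asymptotically optimal too.

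Both lower bounds come from a lemma that packs paths into the cube while wasting almost none of its vertices. The upper bound for minors replaces the cubic expanders of \cite{HMSTTT} by regular graphs of large degree, and uses entropy to rule out all choices of branch sets at once. Throughout, $\log$ is to base $2$, and asymptotic notation refers to $d\to\infty$ with all constants fixed.

\section{Improved lower bounds}

We will use the following matching theorem of Delcourt and Postle.

\begin{theorem}[Theorem 2.6 in \cite{DP}]\label{thm:DP}
For every integer $L\ge2$ and every $\beta\in(0,1)$ there is $\alpha>0$ such that the following holds for all large $D$. Consider a multi-hypergraph whose vertex set is partitioned into $A$ and $B$, in which every edge has at most $L$ vertices, exactly one of them in $A$. Suppose that vertices of $A$ have degree at least $(1+D^{-\alpha})D$, vertices of $B$ have degree at most $D$, and any two vertices lie in at most $D^{1-\beta}$ common edges. Then some matching covers $A$.
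\end{theorem}

We also need a standard variant of the Chernoff bound (see \cite{Ja}). Let $Z$ be a sum of indicator variables that can be split into $\chi$ classes, each consisting of independent variables. If $\E Z\le\mu$ and $0<\eta\le1$, then
\begin{equation}\label{eq:chernoff}
\P(Z\ge(1+\eta)\mu)\le\exp(-\eta^2\mu/(3\chi)).
\end{equation}
Indeed, H\"older's inequality gives $\E(1+\eta)^{Z/\chi}\le e^{\eta\mu/\chi}$, and \eqref{eq:chernoff} follows from Markov's inequality.

An edge is \emph{cut} by a colouring if its ends have different colours. Call a random colouring $\sigma\colon V(G)\to\{0,1\}$ \emph{local} if every $\sigma(v)$ is uniform, and there is a family of independent random variables such that each $\sigma(v)$ is a function of a subfamily $I_v$, where each $I_v$ meets $I_{v'}$ for at most $d$ vertices $v'$. Taking $d$ independent copies of $\sigma$ maps $V(G)$ to $Q_d$. Our key lemma says that $G$ can be embedded as soon as the expected total length of its edges under this map is a little below $2^d$.

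\begin{lemma}\label{lem:pack}
Fix $C\ge1$ and $\varepsilon\in(0,1)$, and let $d$ be large. Let $G$ be a graph with at most $C\cdot2^d/d$ edges and all degrees between $1$ and $d-\sqrt d$. If $G$ has a local colouring $\sigma$ that cuts at most $(1-\varepsilon)2^d/d$ edges in expectation, then $Q_d$ contains a subdivision of $G$.
\end{lemma}

\begin{proof}
In outline, we use Hamming codes to partition $Q_d$ into clusters of polynomial size and bounded diameter. The colouring gives a path of clusters for each edge of $G$, with no cluster overloaded. We break these paths into pieces of bounded length, and pin the ends of the pieces to vertices in a sparse set. Each piece can then be realised in many ways, and Theorem~\ref{thm:DP} selects disjoint realisations.

\medskip\noindent\emph{Clusters.}
Let $r=20$, fix an integer $t$ such that $\tau=2^{-t}$ satisfies $40r\tau\le\varepsilon$, and let $\ell=4/\tau$. Let $q=2^s$ be the power of two in $[d^{1/4},2d^{1/4})$, and put $M=q^r\ge d^5$ and $F=\F_2^s$. Identify $V(Q_d)$ with $\F_2^d$. Set aside $r$ disjoint \emph{blocks} of $q$ coordinates, and write $e_{p,i}$, $i\in F$, for the unit vectors of block $p$. The other unit vectors $e_1,\dots,e_{d-rq}$ are \emph{horizontal}. There are at least $d-\sqrt d$ of them.

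Let $\varphi_p\colon\F_2^d\to F$ be the linear map that sends each $e_{p,i}$ to $i$ and all other unit vectors to $0$. Put $\varphi=(\varphi_1,\dots,\varphi_r)$ and $\Lambda=\ker\varphi$. For $w\in F^r$ let $\off w=\sum_p e_{p,w_p}$, so that $\varphi(\off w)=w$. Every vertex of $Q_d$ is then uniquely of the form $x+\off w$ with $x\in\Lambda$ and $w\in F^r$. In particular, $\abs\Lambda=2^d/M$.

We choose a basis of $\Lambda$ consisting of the horizontal unit vectors and the following $q-s$ \emph{vertical} vectors for each block $p$. Take $e_{p,0}$, and for each $i\in F$ of Hamming weight at least two take one vector $e_{p,i}+e_{p,j}+e_{p,k}$, where $i=j+k$ and $j,k$ have smaller weight than $i$. Ordering $F$ by weight shows that these vectors are independent. We regard $\Lambda$ as a hypercube with respect to this basis, so it has horizontal and vertical edges.

\medskip\noindent\emph{Paths in $\Lambda$.}
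Define $f\colon V(G)\to\Lambda$ by using an independent copy of $\sigma$ for each coordinate of $\Lambda$. Orient $G$ arbitrarily. For an edge $vv'$, let $P_{vv'}$ be the path in $\Lambda$ from $f(v)$ to $f(v')$ that changes the differing coordinates in increasing order. We claim that the following can hold simultaneously.
\begin{enumerate}
\item[(a)] Each $x\in\Lambda$ is an internal vertex of at most $(1-\varepsilon/2)M$ paths.
\item[(b)] At most $2M/\ell$ paths reach any given $x\in\Lambda$ after a positive multiple of $\ell$ steps.
\item[(c)] Each edge of $\Lambda$ lies on at most $4M/d$ paths.
\item[(d)] At most $2CM/d$ paths start at any given $x\in\Lambda$, and at most $2CM/d$ end there.
\end{enumerate}
As $\sigma(v)$ and $\sigma(v')$ are both uniform, their joint law is unchanged when both are flipped. Hence $f(v)$ is uniform on $\Lambda$ and independent of $f(v)+f(v')$. So, given its sequence of directions, $P_{vv'}$ is a uniformly random translate of a fixed path. The expected total length of the paths is at most $(1-\varepsilon)2^d=(1-\varepsilon)M\abs\Lambda$, and the expected number that use a given direction is at most $M\abs\Lambda/d$. The counts in (a)--(d) therefore have expectations at most $(1-\varepsilon)M$, $M/\ell$, $2M/d$ and $CM/d$ respectively.

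Each path shares underlying random variables with at most $2d^2$ paths, including itself, so \eqref{eq:chernoff} applies with $\chi=2d^2$. Each of the $O(d2^d)$ required bounds thus fails with probability at most $\exp(-\Omega(M/d^3))\le\exp(-\Omega(d^2))$. This proves the claim, and we fix such an $f$.

\medskip\noindent\emph{Stars and anchors.}
Fix a linear surjection $\pi\colon F\to\F_2^t$, and let
\[
U=\{u\in F^r:\pi(u_1+\dots+u_r)=0\},\qquad T=\varphi^{-1}(U).
\]
If all but one of the entries of $u$ are fixed, then exactly $\tau q$ values of the remaining entry give $u\in U$. In particular, $\abs U=\tau M$.

For $v\in V(G)$, let $S_v$ be the star in $\Lambda$ with centre $f(v)$ and leaves $f(v)+e_i$ for $1\le i\le\deg v$. For each $j\ge1$, choose a linear map $\psi_j\colon\F_2^d\to\F_2^j$ that sends the horizontal vectors $e_i$ with $i<2^j$ to distinct non-zero vectors. Give $v$ the label $(j,\psi_j(f(v)),k)$, where $2^{j-1}\le\deg v<2^j$ and $k$ is the rank of $v$ among the vertices with the same values of $j$ and $f$. By (d) we have $k\le4CM/(2^{j-1}d)$, so there are $O(M\log d/d)$ labels.

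Distinct vertices $v,v'$ with the same label have disjoint stars. Indeed, writing $e_0=0$, suppose that $f(v)+e_i=f(v')+e_{i'}$ is a common vertex. Applying $\psi_j$ gives $i=i'$, so $f(v)=f(v')$, and the equal ranks force $v=v'$. Identify the labels with the elements of a set $U_0\subseteq U$ of size $o(M)$, and translate each $S_v$ by $\off u$, where $u$ is the label of $v$. This gives vertex-disjoint stars in $Q_d$, all inside $T$. Their centres will be the branch vertices.

Assign the leaves of $S_v$ bijectively to the edges at $v$, and extend each $P_{vv'}$ by one step at each end to a walk between the two leaves assigned to $vv'$. Break this walk at both ends of $P_{vv'}$, after every $\ell$th step of $P_{vv'}$, and at both ends of every vertical edge. Each resulting \emph{piece} is either a single vertical edge or a horizontal geodesic of length between $1$ and $\ell$. We count pieces with multiplicity. By (c) and (d),
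\begin{equation}\label{eq:edgeload}
\text{each edge of $\Lambda$ lies in $O(M/d)$ pieces.}
\end{equation}
By (b)--(d), the number of breaks made at any $x\in\Lambda$ is at most $\tau M/2+O(qM/d)$, which is less than $\abs{U\setminus U_0}$. Give each of these breaks its own \emph{anchor} $x+\off u$ with $u\in U\setminus U_0$. The two ends of each walk are anchored at the corresponding leaves of the translated stars. Now every piece has a first and a last anchor in $T$, and each anchor is first for at most one piece and last for at most one piece.

It is enough to join the two anchors of every piece by a walk in $Q_d$ so that the interiors of these walks avoid $T$ and each other. The walks then contain paths which, together with the translated stars, form a subdivision of $G$.

\medskip\noindent\emph{Routes.}
A \emph{ramp} from $x+\off u$ to $x+\off w$ is a walk of length $2r$ that treats the blocks one at a time, and in block $p$ adds first $e_{p,w_p}$ and then $e_{p,u_p}$. For a vertex $z$ of the ramp,
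\begin{equation}\label{eq:ramp}
\varphi_p(z)=u_p,\qquad \varphi_p(z)=u_p+w_p\qquad\text{or}\qquad\varphi_p(z)=w_p,
\end{equation}
according to whether zero, one or two steps have been made in block $p$.

Let $P$ be a piece from $x$ to $x'$, with anchors $x+\off u$ and $x'+\off{u'}$. For each $w\in F^r$, the \emph{route} $R(P,w)$ is the walk made up of three parts:
\begin{itemize}
\item the \emph{first ramp}, from $x+\off u$ to $x+\off w$, with blocks in the order $1,\dots,r$;
\item the translate $P+\off w$, where a vertical basis vector is added one coordinate at a time in a fixed order, and so takes at most three steps;
\item the reverse of the \emph{last ramp}, which goes from $x'+\off{u'}$ to $x'+\off w$ with blocks in the order $r,\dots,1$.
\end{itemize}
The interior of a route occupies a bounded number of \emph{positions}: vertices $1,\dots,2r$ of each ramp, counted from its anchor, and the internal vertices of the middle part. For a fixed piece and position, each $\varphi_p(z)$ is either independent of $w$ or equal to $w_p$ plus a constant. In the second case we say that the position \emph{sees} $p$. All positions on the first ramp see $1$, and all positions on the last ramp see $r$. The middle positions, and positions $2r-1$ and $2r$ of each ramp, see every block; we call these positions \emph{deep}.

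Form a multi-hypergraph with $A$ the set of pieces and $B=V(Q_d)\setminus T$. For each route $R(P,w)$ whose interior avoids $T$, add an edge consisting of $P$ and that interior. We verify the hypotheses of Theorem~\ref{thm:DP} with $D=(1-3\varepsilon/8)M$.

\medskip\noindent\emph{Degrees.}
Fix a piece and choose $w$ uniformly. Every position sees some block, so the vertex there lies in $T$ with probability $\tau$. Horizontal steps do not affect membership of $T$, so at most $4r+2$ positions need to be checked. Thus each piece has degree at least $(1-(4r+2)\tau)M\ge(1-\varepsilon/8)M\ge(1+\varepsilon/4)D$.

For the upper bounds we count all routes, including those whose interiors meet $T$. For any vertex $z$,
\begin{equation}\label{eq:rampload}
\text{at most $\tau M$ routes have $z$ in a given ramp position.}
\end{equation}
To see this, note that \eqref{eq:ramp} leaves $q$ choices for each pair $(u_p,w_p)$. In the block that the ramp treats first, these choices have distinct values of $u_p$. So exactly $\tau M$ of the possible pairs $(u,w)$ have $u\in U$. Together with $z$, such a pair determines $x$, hence the anchor, and hence the route.

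By (a), at most $(1-\varepsilon/2)M$ routes of horizontal pieces have $z$ in a middle position. If $z$ is in a middle position for a vertical piece, then $z=x+\off w+\delta$, where $\delta$ is a partial sum of a vertical basis vector. There are $O(q)$ choices for this vector and for $\delta$, and each determines $w$ and the edge of $\Lambda$. By \eqref{eq:edgeload}, this accounts for $O(qM/d)$ routes. Altogether, $z$ has degree at most $(1-\varepsilon/2+4r\tau+o(1))M\le D$.

\medskip\noindent\emph{Codegrees.}
Every position sees some block, so a piece and a vertex have codegree $O(M/q)$. Now fix distinct vertices $z,z'$ and a position for each. We show that $O(M/q)$ routes have $z$ and $z'$ in these positions.

Suppose first that the positions are on the same ramp. Then, for some $p$, two of the three quantities in \eqref{eq:ramp} are prescribed. This leaves at most $M/q$ pairs $(u,w)$, each of which determines the route.

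Next, suppose that the positions are not on the same ramp, and that one of them is not deep. By symmetry, we may assume that this is the position of $z$ and that it is on the first ramp. The vertex in this position does not depend on $w_r$, whereas the position of $z'$ sees $r$. So at most a $1/q$ fraction of the routes counted in \eqref{eq:rampload} have $z'$ in the required position.

Finally, suppose that the positions are both deep and not on the same ramp. Each piece now contributes at most one route, so we count pieces. A deep vertex of a ramp ending at $x+\off w$ is either $x+\off w$ or differs from it in one coordinate of the block treated last. Such a vertex therefore leaves at most $q$ possibilities for $x$. Together with the count for middle positions above, this shows that a contributing vertical piece is one of $O(q^2)$ edges of $\Lambda$. For a horizontal piece, $z$ and $z'$ correspond to distinct vertices $y,y'$ of the piece, and there are at most $q^2$ possibilities for $(y,y')$. Being a geodesic of length at most $\ell$, the piece contains one of the at most $\ell$ edges that lead from $y$ towards $y'$. In both cases the piece contains one of $O(q^2)$ specified edges, so \eqref{eq:edgeload} gives $O(q^2M/d)=O(M/q)$ pieces.

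All codegrees are thus $O(M^{1-1/r})$, and so at most $D^{1-1/(2r)}$. Theorem~\ref{thm:DP} gives a matching that covers all pieces, which supplies the required walks.
\end{proof}

The simplest local colouring already gives the optimal result for subdivisions.

\begin{theorem}\label{thm:sublower}
For every $\varepsilon\in(0,1)$ and all large $d$, the hypercube $Q_d$ contains a subdivision of every graph with at most $(2-\varepsilon)2^d/d$ edges and all degrees between $1$ and $d-\sqrt d$.
\end{theorem}

\begin{proof}
Colour the vertices independently and uniformly. In expectation this cuts half of the edges, so Lemma~\ref{lem:pack} applies.
\end{proof}

For minors we can do better by first splitting the vertices to obtain a subcubic graph. Our colouring of this graph is adapted from work on bisections. Lyons \cite{Ly} bisected cubic graphs of large girth using the signs of the Gaussian waves of Cs\'oka, Gerencs\'er, Harangi and Vir\'ag \cite{CGHV}, and Gaspers \cite{Ga} recently used Gaussian labels to bisect arbitrary subcubic graphs. Lichev and Mitsche \cite{LM} improved the bound of Lyons for random cubic graphs by local recolouring; their constant $0.139822$ agrees with $1/(2\gamma)$ for the number $\gamma$ below. We reach this value with no assumption on short cycles because we can choose our subcubic graph to be bipartite.

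\begin{theorem}\label{thm:minorlower}
Let $\gamma=\frac{2\pi}{3\arccos(5/6)}=3.5759\ldots$. For every $\varepsilon\in(0,1)$ and all large $d$, the hypercube $Q_d$ is $\frac{(\gamma-\varepsilon)2^d}{d}$-minor-universal.
\end{theorem}

\begin{proof}
Let $H$ have $m\le(\gamma-\varepsilon)2^d/d$ edges and no isolated vertices. Using Euler tours, orient $H$ so that the in-degree and out-degree of each vertex differ by at most one. Define a graph $G$ on the pairs $(v,e)$ with $v\in e\in E(H)$ as follows. Join the two pairs belonging to each edge $e$, and join the pairs belonging to each vertex $v$ by a path that alternates between incoming and outgoing edges. Contracting these paths gives $H$. The graph $G$ has all degrees between $1$ and $3$, and it is bipartite, with the $m$ tails forming one class $A$ and the $m$ heads forming the other class $B$. Add edges between $A$ and $B$ to obtain a cubic bipartite multigraph $G^+$.

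Fix a large constant $R$, and let $\kappa\colon\mathbb T\to G^+$ be the universal covering map from the $3$-regular tree. For $a,z\in V(\mathbb T)$, put $F_a(z)=2^{-j/2}$ if $z$ is at distance $j\le R$ from $a$, and $F_a(z)=0$ otherwise. Then $\norm{F_a}_2^2=1+3R/2$. Suppose that $a$ and $a'$ are at distance two. For each $1\le j\le R-1$, the vertices at distance $j$ from their common neighbour contribute $2^{j-1}(2^{-j}+2^{-j}+2^{-j-1})=5/4$ to the inner product $F_a\cdot F_{a'}$. Hence $F_a\cdot F_{a'}\ge5(R-1)/4$.

For $v\in A$, choose $a\in\kappa^{-1}(v)$ and define a unit vector $y_v\in\mathbb R^{V(G)}$ by
\[
y_v(x)=\Bigl(\frac{1}{1+3R/2}\sum_{z\in\kappa^{-1}(x)}F_a(z)^2\Bigr)^{1/2}.
\]
The sum is a weighted count of non-backtracking walks from $v$ to $x$, so it does not depend on the choice of $a$. Let $v,v'\in A$ be the other ends of two distinct edges of $G^+$ at a vertex of $B$. They have lifts $a,a'$ at distance two, so the Cauchy--Schwarz inequality on each fibre of $\kappa$ gives
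\[
y_v\cdot y_{v'}\ge\frac{F_a\cdot F_{a'}}{1+3R/2}\ge\rho_R:=\frac{5(R-1)}{4+6R}.
\]

Let $g\in\mathbb R^{V(G)}$ have independent standard Gaussian entries. Colour each $v\in A$ by the sign of $y_v\cdot g$, and give each vertex of $B$ the majority colour of its three neighbours in $G^+$, counted with multiplicity. All colours are uniform by symmetry, and each depends only on the entries of $g$ within distance $R+1$ in $G^+$. So the colouring is local when $d$ is large.

Two vertices $v,v'$ as above receive different colours with probability $\arccos(y_v\cdot y_{v'})/\pi$, by rotational invariance. The number of cut edges of $G^+$ at a vertex of $B$ is half the number of differently coloured pairs among its three neighbours. The expected number of cut edges of $G$ is therefore at most $3m\arccos(\rho_R)/(2\pi)$. Since $\rho_R\to5/6$, we can choose $R$ depending only on $\varepsilon$ so that this is at most $(1-\varepsilon/4)2^d/d$. By Lemma~\ref{lem:pack}, $Q_d$ contains a subdivision of $G$, and so has $H$ as a minor.
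\end{proof}

\section{Improved upper bounds}

Write $\Ent$ for Shannon entropy and $h$ for the binary entropy function. We first show that Theorem~\ref{thm:sublower} is sharp. This only requires running the argument of \cite{HMSTTT} on graphs of large degree.

\begin{theorem}\label{thm:subupper}
For every $\varepsilon>0$ there is $k$ such that, for all large $d$, some $k$-regular graph with at most $(2+\varepsilon)2^d/d$ edges has no subdivision in $Q_d$.
\end{theorem}

\begin{proof}
Choose a large even $k$ with $(2+\varepsilon)(1-2/\sqrt k)>2$, and let $N$ be maximal such that $m=kN/2\le(2+\varepsilon)2^d/d$. By a theorem of Bollob\'as \cite{Bo}, there is a $k$-regular graph on $N$ vertices in which at least $(k/2-\sqrt k)\abs S$ edges leave each set $S$ of at most $N/2$ vertices. Suppose that it has a subdivision in $Q_d$. Coordinate $i$ splits the branch vertices into two parts; let $x_iN$ be the size of the smaller one. Subadditivity of entropy gives $\sum_ih(x_i)\ge\log N=d-o(d)$, so $\sum_ix_i=(1/2-o(1))d$ by concavity of $h$. The subdivision has at least $(k/2-\sqrt k)x_iN$ edges in direction $i$, and so at least $(1-2/\sqrt k-o(1))md/2>2^d+m$ edges in total. It therefore has more than $2^d$ vertices, which is impossible.
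\end{proof}

The same calculation with cubic graphs bounds $m(Q_d)$, but even the bisection bound $0.103295n$ of Lichev and Mitsche \cite{LM} only leads to a constant of about $14.5$. Graphs of large degree are better candidates, since splitting their vertices produces cubic graphs with almost three times as many edges. The difficulty is that an embedding may use any of exponentially many splittings. We will show that the cubic graphs that fit into $Q_d$ form a superexponentially small proportion of all cubic graphs, which outweighs this freedom.

We start with an estimate. For $p_1,p_2,p_3\ge0$ with $p_0=1-p_1-p_2-p_3\ge0$, let
\[
S(p_1,p_2,p_3)=-\sum_{i=0}^3p_i\log p_i-\frac12\sum_{i=1}^3h(p_i).
\]
The concavity of this function is essentially due to Vontobel \cite{Vo}; we include a proof.

\begin{lemma}\label{lem:S}
The function $S$ is concave, and $S(p,p,p)\le0.49995-3(0.0649-p)$ for $0\le p\le0.0649$.
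\end{lemma}

\begin{proof}
Take an interior point and a direction $(x_0,\dots,x_3)$ with $\sum_ix_i=0$. The second derivative of $S\ln2$ in this direction is
\[
-\sum_{i=0}^3\frac{x_i^2}{p_i}+\frac12\sum_{i=1}^3\Bigl(\frac{x_i^2}{p_i}+\frac{x_i^2}{1-p_i}\Bigr).
\]
Put $g_i=x_i/p_i$. Then $g_i=\sum_{j\ne i}p_j(g_i-g_j)$, so $g_i^2\le(1-p_i)\sum_jp_j(g_i-g_j)^2$ by the Cauchy--Schwarz inequality. Hence
\[
\sum_{i=0}^3\frac{x_i^2}{1-p_i}\le\sum_{i<j}p_ip_j(p_i+p_j)(g_i-g_j)^2\le\sum_{i<j}p_ip_j(g_i-g_j)^2=\sum_{i=0}^3\frac{x_i^2}{p_i},
\]
and the second derivative is at most zero. Next,
\[
S(p,p,p)=-\tfrac32p\log p+\tfrac32(1-p)\log(1-p)-(1-3p)\log(1-3p).
\]
At $p=0.0649$ this equals $0.49989\ldots$. Its derivative is $\frac32\log\frac{(1-3p)^2}{p(1-p)}$, which exceeds $3$ on $(0,0.0649]$.
\end{proof}

From now on let $k=10^4$. Call a cubic graph $G$ \emph{short} if there is a map $f\colon V(G)\to\{0,1\}^d$, taking no value more than $k$ times, such that the average of $\norm{f(u)-f(v)}_1$ over the edges $uv$ is at most $0.06487d$. To count short graphs we use the star--edge entropy functional of Backhausz and Szegedy \cite{BS}. As in the bisection bounds of \cite{KM,LM}, we improve each cut locally before counting.

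\begin{lemma}\label{lem:short}
Fix $K>0$, let $d$ be large, and let $n\ge2^d/d$. Then there are at most $2^{-Kn}(3n)^{3n/2}$ short cubic graphs on $[n]$.
\end{lemma}

\begin{proof}
Let $G$ be a cubic graph on $[n]$. Choose a vertex $v$ uniformly at random, let $v_1<v_2<v_3$ be its neighbours, and choose $I\in\{1,2,3\}$ uniformly and independently of $v$. For a labelling $X\colon[n]\to\Sigma$, put
\[
W=(X(v),X(v_1),X(v_2),X(v_3)),\qquad\Phi(X)=\Ent(W)-\tfrac32\Ent(X(v),X(v_I)).
\]
We show that few graphs have a labelling with $\Phi(X)\le-K-1$ over a fixed alphabet, and then that every short graph has one.

Fix $\Sigma$. There are at most $(n+1)^{\abs\Sigma^4}$ possible laws for $W$. Each determines $\Phi(X)$, and each arises from at most $2^{n\Ent(W)}$ assignments of quadruples to the vertices. Given such an assignment, every half-edge $(v,i)$ has a type $(X(v),X(v_i))$. Let $n_{ab}$ be the number of half-edges of type $(a,b)$. The graph is obtained by pairing the half-edges of each type $(a,b)$ with those of type $(b,a)$. The number of ways to do this is at most
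\[
\prod_{a,b\in\Sigma}(n_{ab}!)^{1/2}\le\prod_{a,b\in\Sigma}n_{ab}^{n_{ab}/2}=(3n)^{3n/2}\,2^{-\frac{3n}{2}\Ent(X(v),X(v_I))}.
\]
So, for large $n$, at most $2^{-Kn}(3n)^{3n/2}$ graphs have a labelling by $\Sigma$ with $\Phi(X)\le-K-1$.

Now let $G$ be short, as witnessed by $f=(f_1,\dots,f_d)$, and let $J=\lceil10^5(K+1)\rceil$. We claim that for any labelling $X$ with at most $2^J$ values there is $\sigma\colon[n]\to\{0,1\}$ with
\begin{equation}\label{eq:drop}
\Phi((X,\sigma))\le\Phi(X)-10^{-5}.
\end{equation}
A constant labelling has $\Phi=0$, so $J$ applications of \eqref{eq:drop} give a labelling by $\{0,1\}^J$ with $\Phi\le-K-1$. It thus remains to prove the claim.

Since $\Ent(W)\le4J$, we have
\[
\sum_{j=1}^d\Ent(f_j(v)\mid W)\ge\Ent(f(v))-\Ent(W)\ge\log(n/k)-4J\ge d-O(\log d).
\]
Let $c_j$ be the proportion of edges cut by $f_j$. The average over $j$ of $c_j+\sqrt d\,(1-\Ent(f_j(v)\mid W))$ is at most $0.06487+o(1)$, and both terms are non-negative. So for some $j$ we have $c_j\le0.0649$ and $\Ent(f_j(v)\mid W)\ge1-d^{-1/2}$. As $1-h(x)\ge(x-1/2)^2$, it follows that $\E\abs{\P(f_j(v)=1\mid W)-1/2}\le d^{-1/4}$.

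Starting from $f_j$, repeatedly recolour a vertex that meets at least two cut edges. Each step reduces the number of cut edges, so the process stops, after $\delta n$ steps say, at a colouring $\sigma$ whose cut edges form a matching. The proportion $p$ of edges cut by $\sigma$ satisfies $p\le0.0649-2\delta/3$. Also, $\sigma$ differs from $f_j$ on at most $\delta n$ vertices, so $\E\abs{\P(\sigma(v)=1\mid W)-1/2}\le\delta+d^{-1/4}$. Using $h(x)\ge1-2\abs{x-1/2}$, we get
\[
\Ent(\sigma(v)\mid W)\ge1-2\delta-2d^{-1/4}.
\]

Let $\xi_i$ be the indicator that $\sigma$ cuts $vv_i$. When $X$ is replaced by $(X,\sigma)$, the first entropy in the definition of $\Phi$ increases by
\[
\Ent(\sigma(v)\mid W)+\Ent(\xi_1,\xi_2,\xi_3\mid W,\sigma(v)).
\]
The second increases by $\Ent(\sigma(v),\xi_I\mid X(v),X(v_I))$, which is at least
\[
\Ent(\sigma(v),\xi_I\mid W,I)=\Ent(\sigma(v)\mid W)+\frac13\sum_{i=1}^3\Ent(\xi_i\mid W,\sigma(v)).
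\]
Let $p_i=\P(\xi_i=1\mid W,\sigma(v))$, so that $\E(p_1+p_2+p_3)=3p$. At most one of the $\xi_i$ equals $1$, and therefore
\[
\Phi((X,\sigma))-\Phi(X)\le-\tfrac12\Ent(\sigma(v)\mid W)+\E S(p_1,p_2,p_3).
\]
As $S$ is symmetric, Lemma~\ref{lem:S} and Jensen's inequality give $\E S(p_1,p_2,p_3)\le S(p,p,p)\le0.49995-2\delta$. The right-hand side above is thus at most $-0.00005-\delta+d^{-1/4}$, which proves \eqref{eq:drop}.
\end{proof}

\begin{theorem}\label{thm:minorupper}
For all large $d$, the hypercube $Q_d$ is not $\frac{5.14\cdot2^d}{d}$-minor-universal.
\end{theorem}

\begin{proof}
Let $N$ be maximal such that $m=kN/2\le5.14\cdot2^d/d$, and put $n=(k-2)N$. Note that $n\ge2^d/d$. Suppose for a contradiction that every $k$-regular graph $H$ on $[N]$ is a minor of $Q_d$.

We first turn each such $H$ into a short cubic graph. Choose disjoint trees $T_v\subseteq Q_d$ for $v\in[N]$, and one edge of $Q_d$ between $T_u$ and $T_v$ for each $uv\in E(H)$. Take the trees to be minimal. The union of the trees and the chosen edges has at most $2^d+m$ edges, and all its degrees are between $2$ and $k$. Suppress the vertices of degree two, and replace each vertex of degree $j>3$ by a path of $j-2$ vertices of degree three. Each $T_v$ becomes a tree on $k-2$ vertices, so we obtain a cubic graph $G$ on $n$ vertices, and contracting these trees gives $H$. Map every vertex of $G$ to the vertex of $Q_d$ from which it came. This map takes no value more than $k$ times, and the average length of an edge is at most
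\[
\frac{2^d+m}{3n/2}=\frac{(1+o(1))\,d}{3\cdot5.14\cdot(1-2/k)}<0.06487d.
\]
Hence $G$ is short.

Now count the pairs $(G,\kappa)$ in which $G$ is a short cubic graph on $[n]$ and $\kappa\colon[n]\to[N]$ is a surjection with connected fibres. Each pair determines a graph on $[N]$ by contraction. Every $k$-regular graph arises from at least $n!/((k-2)!)^N$ pairs, because by relabelling the graph $G$ above we can make $\kappa$ any map whose fibres have size $k-2$. By \cite{BC}, the number of $k$-regular graphs on $[N]$ is $\Theta((kN-1)!!/(k!)^N)$. So there are at least $2^{-O(N)}N^{kN/2+n}$ pairs.

On the other hand, $\kappa$ is determined by the set of edges inside its fibres together with an ordering of the fibres, so each $G$ lies in at most $2^{3n/2}N!$ pairs. For any fixed $K$ and large $d$, Lemma~\ref{lem:short} now gives
\[
2^{-O(N)}N^{kN/2+n}\le2^{-Kn+O(N)}N^{3n/2+N},
\]
where the implicit constants depend only on $k$. Since $kN/2=n/2+N$, the powers of $N$ cancel. Choosing $K$ large enough in terms of $k$ gives a contradiction.
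\end{proof}

\end{document}
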